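\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Power operations and the Adams--Novikov $E_2$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Steenrod algebra can be recovered from power operations by imposing the relation $P^0=1$. We prove a corresponding statement for complex cobordism, at every prime. A finite free module over the $p$-complete Lazard ring, with an invertible power operation satisfying the Adem relation, is the same thing as a comodule over the $p$-completion of $MU_*MU$ with an automorphism. Further, for any $MU_*MU$-comodule, the Koszul complex of its power operation computes the Adams--Novikov $E_2$-term tensored with an exterior algebra on one class. The proofs treat formal groups as deformations of the algebraic group $\mathbb G_a$, so that power operations become \'etale isogenies.
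\end{abstract}

\section{Introduction}

The mod-$p$ Steenrod algebra has two standard descriptions. Milnor's description is in terms of automorphisms of the additive formal group. The older one is by generators and relations: the generators are the coefficients of a total power operation, and the Adem relations express a symmetry of its twofold iterate. The second description gives a Koszul complex, the lambda algebra, whose cohomology is the Adams $E_2$-term \cite{6A,Pri}.

For complex cobordism we usually work with the first kind of description: $MU_*MU$ classifies strict isomorphisms of formal group laws. There are also power operations, due to tom Dieck \cite{tD}, and Quillen expressed them in terms of Landweber--Novikov operations \cite{Qui}. Our goal is to go in the other direction.

Glasman and Lawson give a general setting for this question \cite{GL}. For a commutative ring spectrum $E$ they construct a ring of stable power operations and a map $\Pow(E)\to\End(E)$. When $E=H\F_p$ this realizes the quotient of Mandell's algebra \cite{Man} by $1-P^0$. When $E=MU$ the situation looks quite different. The operations of weight $p$ are the homotopy groups of $\Sigma^{-1}(MU^{tC_p})^{h\F_p^\times}$ \cite[\S8]{GL}. They lie in odd degrees, and so they all map to zero in $\pi_*\End(MU)$. We will show that the total operation of weight $p$, the Tate-valued Frobenius
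\[
\varphi\colon MU\to MU^{tC_p}
\]
of \cite[IV.1]{NS}, nevertheless determines both the comodules over $MU_*MU$ and their cohomology after $p$-completion.

Fix a prime $p$. We divide all degrees by two, and write $L=MU_*\otimes\Z_p$ and $\Gamma=MU_*MU\otimes\Z_p$. Let $F$ be the universal formal group law. For $V=\F_p^k$, define a graded ring
\begin{equation}\label{eq:A}
A_V=\lim_N\ \bigl(L/(p^N,L_{>N})\bigr)[x_1,\dots,x_k,\Delta^{-1}]\big/\bigl([p](x_1),\dots,[p](x_k)\bigr),
\end{equation}
where $|x_j|=-1$ and $\Delta=\det(x_j^{p^{i-1}})$. This is a completion of the ring obtained from $MU^*(BC_p^k)$ by inverting the Euler classes of nontrivial characters. Over $A_V$ we can regard $V$ as a group of points of $F$, and each subspace $W$ determines a strict isomorphism
\begin{equation}\label{eq:f}
f_W(z)=z\prod_{0\ne x\in W}\frac{z+_Fx}{x}
\end{equation}
from $F$ to a formal group law $F_W$.

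When $k=1$ we have $A_V=\pi_*MU^{tC_p}$, and Quillen's formula says that $\varphi$ carries the standard coordinate to $f_V$ \cite{Qui,CL}. For any comodule $M$, transport along $f_V$ therefore gives a \emph{total power operation}
\[
\varphi\colon M\to M\otimes_{MU_*}(A_{\F_p})^{\F_p^\times}.
\]
On the bordism of a spectrum $Y$, it is the map induced by $\varphi\wedge Y$.

Let $B\subset GL_k(\F_p)$ be the Borel subgroup, and let $P_1,\dots,P_{k-1}$ be the minimal parabolic subgroups properly containing it. Define
\[
K^k=A_V^B\Big/\sum_iA_V^{P_i}.
\]
An element of $K^k$ is a function $c(F;V_1\subset\dots\subset V_k)$ of a group law and a complete flag of subgroups, taken modulo functions that are independent of some $V_i$ with $i<k$. These groups form a ring $K$ under concatenation:
\begin{equation}\label{eq:prod}
(cc')(F;V_\bullet)=c(F;V_1\subset\dots\subset V_k)\cdot c'(F_{V_k};V_\bullet/V_k).
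\end{equation}
Let $\zeta\in K^1$ be the constant function $1$. The \emph{Koszul complex} of $M$ is $K(M)=M\otimes_{MU_*}K$, with differential
\[
d(m\otimes c)=\varphi(m)\,c-(-1)^k\,m\otimes c\zeta\qquad(c\in K^k).
\]
It uses the comodule structure only through the operation $\varphi$. Our main results are the following.

\begin{thm}\label{thm:A}
For every prime $p$ and every $MU_*MU$-comodule $M$, there is a natural isomorphism of bigraded groups
\[
H^*(K(M))\cong\Ext^*_{MU_*MU}(MU_*,M)\otimes\Lambda_{\Z_p}[\zeta],
\]
where $\zeta$ has cohomological degree $1$ and internal degree $0$. When $M=MU_*$ it is an isomorphism of rings.
\end{thm}

Thus the $p$-primary Adams--Novikov $E_2$-term of any spectrum is computed by power operations. The extra class $\zeta$ appears because we have imposed no relation like $P^0=1$. To make this precise, define a \emph{Frobenius module} to be a finitely generated free graded $L$-module $M$ with a $\varphi$-semilinear, degree-preserving map $P\colon M\to M\otimes_LK^1$ such that:
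\begin{itemize}
\item $P$ carries a basis of $M$ to a basis over the ring $(A_{\F_p})^{\F_p^\times}$; and
\item the twofold iterate $M\to M\otimes_LA_{\F_p^2}^B$ lands in the $GL_2(\F_p)$-invariants.
\end{itemize}
The second condition is the Adem relation, in the form given to it by Bullett and Macdonald \cite{BM}.

\begin{thm}\label{thm:B}
The functor $(M,u)\mapsto(M,\varphi\circ u)$ is an equivalence from the category of $(L,\Gamma)$-comodules $M$, finitely generated and free over $L$ and equipped with a comodule automorphism $u$, to the category of Frobenius modules.
\end{thm}

In particular, every Frobenius module carries a canonical action of all the Landweber--Novikov operations. It also carries a canonical automorphism $u$, which plays the role of $P^0$, and the comodules are the Frobenius modules with $u=1$.

The form of $K$ is borrowed from Rezk's Koszul and modular isogeny complexes for Morava $E$-theory \cite{Rez1,Rez2}, and from Singer's invariant-theoretic account of the lambda algebra \cite{Sin}. Rezk's complexes compute $\Ext$ over a ring of power operations. The content of Theorem~\ref{thm:A} is that for $MU$, with Euler classes inverted, such a complex computes $\Ext$ over the stable \emph{cohomology} operations. An $MU$-analogue of the lambda algebra was constructed earlier by Shimada \cite{Shi}; our concern here is to obtain a complex from power operations. The use of a trivialized Frobenius to recover homotopy theory goes back to Mandell \cite{Man} and Yuan \cite{Yua}.

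We note that our results are algebraic. We do not construct a tower of spectra realizing $K$, and $K$ is not of finite type.

\subsection{Outline}

In \S\ref{sec:back} we collect standard facts about comodules and Steinberg modules. In \S\ref{sec:poly} we interpret $A_V$ in terms of \'etale subgroups of deformations of $\mathbb G_a$, and in \S\ref{sec:kos} we set up the Koszul complex.

The proofs use a double complex, with the Koszul differential in one direction and the cobar differential in the other. In \S\ref{sec:coord} we show that Koszul cohomology does not change when we add extra coordinates on the group. In \S\ref{sec:etale} we compute the cobar cohomology, using the fact that \'etale covers lift uniquely along nilpotent thickenings. We combine these in \S\ref{sec:main} and give examples in \S\ref{sec:ex}. One calculation for the additive group is needed, and it is carried out in Appendix~\ref{sec:add}.

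\section{Comodules and Steinberg modules}\label{sec:back}

All limits and products of graded groups are taken degreewise. Comodules are over $MU_*MU$ unless we say otherwise, and are concentrated in even topological degrees; the odd part of a comodule can be treated by a shift. We will use the following results.

\begin{itemize}
\item We have $L=\Z_p[a_1,a_2,\dots]$ with $|a_i|=i$. We may take $a_{p^i-1}$ to be the coefficient $v_i$ of $z^{p^i}$ in $[p](z)$, and then
\begin{equation}\label{eq:pseries}
[p](z)\equiv\sum_{i\geq1}v_iz^{p^i}\mod (p)+(a_1,a_2,\dots)^2
\end{equation}
\cite[Appendix 2]{Rav}.
\item For a formal group law $F$ over a graded ring $R$, write $M(F)=M\otimes_{MU_*}R$. A comodule structure on $M$ amounts to isomorphisms $M(g)\colon M(F)\to M(F')$ for strict isomorphisms $g\colon F\to F'$, compatible with composition and base change. We write $C(M)$ for the cobar complex of $M$ tensored with $\Z_p$.
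\item Every comodule is a filtered colimit of finitely presented comodules \cite[\S1]{Hov}. A finitely presented comodule has a finite filtration whose quotients are shifts of $MU_*$ or of $MU_*/(\ell,v_1,\dots,v_{n-1})$, for various primes $\ell$. If $p,v_1,v_2,\dots$ acts regularly on a $p$-local $MU_*$-module, then tensoring with that module is exact on comodules \cite{Lan}.
\item Let $V$ be an $\F_p$-vector space of dimension $k$ and let $G=GL(V)$. The Steinberg module $\St(V)$ is the submodule of the free $\Z_p$-module on complete flags spanned by the elements
\[
[x_1,\dots,x_k]=\sum_{\sigma\in\Sigma_k}\operatorname{sgn}(\sigma)\,\bigl(\langle x_{\sigma1}\rangle\subset\langle x_{\sigma1},x_{\sigma2}\rangle\subset\cdots\bigr)
\]
as $x_1,\dots,x_k$ ranges over bases. It is a projective $\Z_p[G]$-module. The Solomon--Tits complex
\[
0\to\St(V)\to\Z_p[G/B]\to\bigoplus_i\Z_p[G/P_i]\to\cdots
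\]
is exact \cite{Sol} and splits over $\Z_p[G]$ \cite{Web}. Therefore, for any $\Z_p[G]$-module $N$,
\begin{equation}\label{eq:st}
N^B\Big/\sum_iN^{P_i}\cong\Hom_G(\St(V),N).
\end{equation}
This is a natural direct summand of $N$, and it is exact in $N$.
\end{itemize}

\begin{lem}\label{lem:dev}
Consider two exact functors from comodules to complexes of graded $\Z_p$-modules that commute with shifts and filtered colimits, and whose values on $MU_*$ are derived $p$-complete in each internal degree. A natural map between them that is a quasi-isomorphism on $MU_*/p$ is a quasi-isomorphism on every comodule.
\end{lem}

\begin{proof}
Completeness gives the result for $MU_*$. The short exact sequences for multiplication by $\ell,v_1,v_2,\dots$ give it for the cyclic comodules above. The rest are obtained by extensions and filtered colimits.
\end{proof}

\section{Polynomial group laws}\label{sec:poly}

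A \emph{test ring} is a finitely generated, $\Z$-graded, commutative ring in which $p$ is nilpotent. For a functor $Z$ from test rings to sets, let $\OO(Z)_t$ be the group of natural maps $Z(R)\to R_t$.

\begin{defn}
A \emph{polynomial group law} over a test ring $R$ is a homogeneous formal group law that is a polynomial, and is congruent to the additive law modulo nilpotents. A \emph{polynomial isomorphism} is a homogeneous strict isomorphism $z+\sum b_iz^{i+1}$ in which the $b_i$ are nilpotent and almost all zero. These form a groupoid $\XX(R)$, and we write $X_\bullet(R)$ for its nerve.
\end{defn}

A polynomial group law is the same as a graded ring map $L\to R$ that vanishes in high degrees. Thus $\OO(X_0)=L$, and likewise $\OO(X_a)=\Gamma^{\otimes_La}$. Passing to polynomial group laws therefore does not change the cobar complex. What we gain is that $F$ makes the whole affine line into a group scheme $G_F$, a deformation of $\mathbb G_a$.

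\begin{defn}
A \emph{level $V$ structure} on $F$ is a homomorphism $\iota\colon V\to(R_{-1},+_F)$ such that $\iota(x)$ is a unit for $x\neq0$. The pairs $(F,\iota)$, with the polynomial isomorphisms preserving $\iota$, form a groupoid $\YY_V(R)$. We write $Y_{V,\bullet}$ for its nerve, and $A_V^a=\OO(Y_{V,a})$.
\end{defn}

After choosing a basis, a level structure consists of roots $x_1,\dots,x_k$ of $[p](z)$ for which $\Delta$ is a unit. Hence $A_V^0$ is the ring $A_V$ of \eqref{eq:A}. We regard a point of $Y_{V,a}$ as a pair $(F,\iota)$ together with $a$ polynomial isomorphisms out of $F$. Then $A_V^a=A_V[[b]]$, where $b$ stands for all of their coefficients. Here and below, power series rings allow arbitrary homogeneous sums of monomials.

\begin{lem}\label{lem:quot}
For $W\subset V$, the polynomial $f_W$ of \eqref{eq:f} identifies $G_F/\iota(W)$ with $G_{F_W}$ for a polynomial group law $F_W$. The map $f_W\colon G_F\to G_{F_W}$ is finite \'etale, $F_W$ inherits a level $V/W$ structure, and $f_V=f_{V/W}\circ f_W$.
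\end{lem}

\begin{proof}
The group $W$ acts freely by translation, so the quotient map is finite \'etale and the quotient is smooth and compatible with base change. The invariant function $f_W$ maps the quotient to the affine line. Over a field, $F$ is additive and $f_W$ has degree $|W|$, so this map is an isomorphism on fibers and hence an isomorphism. Modulo nilpotents $f_W$ is additive, and so is $F_W$. The element $f_W(\iota x)$ is a product of units if $x\notin W$. Finally, $f_V$ and $f_{V/W}\circ f_W$ are both scalar multiples of $\prod_{x\in V}(z+_F\iota x)$ with linear coefficient $1$.
\end{proof}

A morphism $g\colon(F,\iota)\to(F',\iota')$ induces a polynomial isomorphism $g_W\colon F_W\to F'_W$ on quotients, satisfying
\begin{equation}\label{eq:square}
g_W\circ f_W=f'_W\circ g.
\end{equation}
As a result, each subquotient $Q=W'/W$ of $V$ determines a functor $\YY_V\to\YY_Q$ that sends $F$ to $F_W$.

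\begin{lem}\label{lem:coords}
Choose a basis $x_1,\dots,x_k$ of $V$, and let $S$ be the $p$-completion of $\Z[x_1,\dots,x_k,\Delta^{-1}]$. For any $n\geq0$, replacing $v_{n+1},\dots,v_{n+k}$ by $[p](x_1),\dots,[p](x_k)$ gives a new system of power series generators for $S[[a_1,a_2,\dots]]$. In particular, $A_V$ is the power series ring over $S$ on the remaining $a_i$.
\end{lem}

\begin{proof}
By \eqref{eq:pseries}, the Jacobian of the $[p](x_j)$ with respect to the $v_{n+i}$ is congruent to $\Delta^{p^{n+1}}$ modulo nilpotents, over any test ring. This is a unit. Suppose we are given values for the $x_j$ and the remaining $a_i$, and nilpotent values for the $[p](x_j)$. Hensel's lemma then gives unique nilpotent values for the $v_{n+i}$. The change of variables is therefore an isomorphism of functors on test rings.
\end{proof}

\begin{cor}\label{cor:flat}
The ring $A_V^a$ is $p$-complete, and $p,v_1,v_2,\dots$ acts regularly on it. The functor $M\mapsto M\otimes_{MU_*}A_V^a$ is exact on comodules.
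\end{cor}

Write $D_V=\Sym(V)[x^{-1}:0\neq x\in V]$. This $\F_p$-algebra represents the functor $U_V$ of level structures on the additive group in characteristic $p$. Filter $A_V/p$ by the closures of the powers of the kernel of $A_V/p\to D_V$. In the generators of Lemma~\ref{lem:coords} this is the filtration by length of monomials, and so it is complete. It is preserved by the maps $A_Q/p\to A_V/p$, because a quotient of the additive group is additive.

\begin{cor}\label{cor:gr}
Let $E_V^w=\prod_\mu D_V\cdot\mu$, where $\mu$ ranges over monomials of length $w$ in all the $a_i$. There is an exact sequence
\[
0\to\Lambda^wV\otimes E_V^0\to\dots\to V\otimes E_V^{w-1}\to E_V^w\to\gr^w(A_V/p)\to0,
\]
natural for injections of vector spaces.
\end{cor}

\begin{proof}
The leading form of $[p](x)$ is $\sum_{i\geq1}x^{p^i}v_i$, which is $\F_p$-linear in $x\in V$. By Lemma~\ref{lem:coords}, the leading forms for a basis of $V$ are part of a system of generators of $\bigoplus_wE_V^w$, and the quotient by them is $\gr(A_V/p)$. The sequence is their Koszul resolution.
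\end{proof}

\section{The Koszul complex}\label{sec:kos}

As in \cite{Yua}, it is convenient to index power operations on Quillen's $Q$-construction.

\begin{defn}
A \emph{system} $N$ assigns a graded $\Z_p$-module $N_V$ to each finite $\F_p$-vector space $V$, and a map $N_Q\to N_V$ to each identification of $Q$ with a subquotient of $V$, compatibly with identities and composition. We define $K^k(N)=\Hom_{GL(V)}(\St(V),N_V)$, where $V=\F_p^k$.
\end{defn}

By \eqref{eq:st}, an element of $K^k(N)$ is represented by an equivariant function $c$ on complete flags. For a flag of length $k+1$, set
\[
(\partial'c)(V_\bullet)=c(V_\bullet/V_1),\qquad(\partial''c)(V_\bullet)=c(V_1\subset\dots\subset V_k),
\]
where we suppress the structure maps of $N$. Both operators carry functions that are independent of a proper subspace in the flag to functions of the same kind, so they are defined on $K(N)$. They commute. They also square to zero, since $\partial'\partial'c$ is independent of $V_1$ and $\partial''\partial''c$ is independent of $V_{k+1}$. We obtain a differential
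\[
d=d'-d'',\qquad d'=\partial',\quad d''=(-1)^k\partial'',
\]
which commutes with $\partial''$. On the generators of the Steinberg module,
\begin{equation}\label{eq:symbol}
(d''c)[x_0,\dots,x_k]=\sum_i(-1)^ic[x_0,\dots,\widehat{x_i},\dots,x_k].
\end{equation}
The formula for $d'$ is the same, with the $i$th symbol taken in $V/\langle x_i\rangle$ rather than in a subspace of $V$. The functor $K$ from systems to complexes is exact and preserves products.

For a comodule $M$, let $T_W=M(f_W)^{-1}\colon M(F_W)\to M(F)$. The ring maps $A_{W'/W}^a\to A_V^a$, followed by $T_W$, make $V\mapsto M\otimes_{MU_*}A_V^a$ into a system. By \eqref{eq:square} these systems are cosimplicial in $a$. We obtain a double complex
\[
K^{k,a}(M)=K^k(M\otimes_{MU_*}A^a),
\]
exact in $M$ by Corollary~\ref{cor:flat}. Its part with $k=0$ is $C(M)$. Its part with $a=0$ is the complex $K(M)$ of the introduction, on which $\partial''$ is right multiplication by $\zeta$.

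Formula \eqref{eq:prod} gives the identities
\[
\partial'(cc')=(\partial'c)c',\qquad\partial''(cc')=c(\partial''c'),\qquad(\partial''c)c'=c(\partial'c').
\]
They show that $K$ is a differential graded algebra and that $K(M)$ is a differential graded right module over it.

\begin{defn}
A \emph{Frobenius module on $X_a$} is a finitely generated free graded $\OO(X_a)$-module $H$ with natural isomorphisms $P_V\colon H(y_V)\to H(y)$. Here $y$ is a point of $X_a$ with a level $V$ structure, and $y_V$ is its quotient by $V$. We require that $P_V$ be invariant under isomorphisms of $V$ and that $P_V=P_W\circ P_{V/W}$.
\end{defn}

For $a=0$ this agrees with the definition in the introduction. Indeed, $P_V$ has to be the composite of the operations of rank one along a complete flag. The Adem relation says that changing one subspace of the flag does not change this composite, and any two flags are related by a sequence of such changes.

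Using $P$ in place of $T$, we get a system $V\mapsto H\otimes_{\OO(X_a)}A_V^a$. We write $K(X_a;H)$ for its Koszul complex.

\section{Changing coordinates}\label{sec:coord}

In this section we show that the Koszul complex is insensitive to the variables $b$. This is analogous to Ando's theorem that a coordinate compatible with norms is determined by its reduction \cite{And}. We begin with the differential $d''$, which involves only the structure maps for injections.

\begin{lem}\label{lem:exact}
For every $w\geq0$, the complex $K(\gr^w(A/p))$ is exact with respect to $d''$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:gr} and exactness of products, it suffices to prove this for $N_V=\Lambda^jV\otimes D_V$. Adjoin a new vector $t$ to $V$. Define
\[
\epsilon_V\colon N_{\F_pt\oplus V}\to N_V
\]
by setting $t=0$ in the exterior factor and, in the other factor, expanding in $D_V((t^{-1}))$ and taking the constant term. This map preserves degrees, is natural for injections in $V$, and restricts to the identity on $N_V$.

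There is a $GL(V)$-equivariant map $\St(V)\to\St(\F_pt\oplus V)$ sending $[x_1,\dots,x_k]$ to $[t,x_1,\dots,x_k]$; on flags it is the alternating sum of the ways to insert $t$. We can therefore define
\[
(hc)[x_1,\dots,x_k]=\epsilon_V\bigl(c[t,x_1,\dots,x_k]\bigr).
\]
Formula \eqref{eq:symbol} gives $hd''+d''h=1$.
\end{proof}

\begin{prop}\label{prop:coord}
For any Frobenius module $H$ on $X_a$, restriction along the degeneracy $X_0\to X_a$ induces a quasi-isomorphism
\[
K(X_a;H)\to K(X_0;H|_{X_0}).
\]
The same is true modulo $p$.
\end{prop}

\begin{proof}
The map sets $b=0$ and is surjective. Its kernel is termwise $p$-complete and torsion-free, so it suffices to show that the kernel is acyclic modulo $p$. Choose a basis of $H$. The operator $d''$ then acts separately on the coefficient of each basis element and each monomial in $b$.

We first filter the coefficients in $A_V/p$ as in \S\ref{sec:poly}. We then filter each quotient $\gr^w$ by \emph{$b$-degree}, where $b_i$ has degree $i$. Both filtrations are complete, and only positive $b$-degrees occur in the kernel.

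We claim that on $\gr^w$, the operator $d'$ carries terms of $b$-degree at least $n$ to terms of $b$-degree at least $pn$. It is given by pullback along the quotient by a line $W$, followed by multiplication by the matrix of $P_W$. Multiplication does not lower $b$-degree, and the pullback of a coefficient in $A_{V/W}$ does not involve $b$. It remains to examine the pullback of $b_j$, and on $\gr^w$ only its value at the additive group law matters.

For $F$ additive and $g(z)=z+\sum b_iz^{i+1}$, equation \eqref{eq:square} reads
\[
g_W(f_W(z))=\prod_{x\in W}g(z+x)\Big/\prod_{0\neq x\in W}g(x).
\]
The part of the numerator of $b$-degree $n$ is a translation-invariant polynomial in $z$ of degree at most $p+n$. It is therefore a polynomial in $f_W(z)$ of degree at most $1+n/p$. The inverse of the denominator is a power series in $b$ that does not involve $z$. Hence the coefficient of $z^{j+1}$ in $g_W(z)$ has $b$-degree at least $pj$, which proves the claim.

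Since $pn>n$ for $n>0$, the operator $d'$ vanishes on the associated graded of the kernel. That associated graded is thus a product of shifts of the complexes of Lemma~\ref{lem:exact}, and it is acyclic. By completeness, so is the kernel.
\end{proof}

\begin{cor}\label{cor:tot}
For every comodule $M$, the projection $\Tot K^{\bullet,\bullet}(M)\to K(M)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
For $M=MU_*/p$, Proposition~\ref{prop:coord} with $H=\OO(X_a)$ shows that the cosimplicial group $a\mapsto H^k(K^{\bullet,a}(M))$ is constant. This gives the result in that case, and Lemma~\ref{lem:dev} gives it in general.
\end{proof}

\section{Lifting \'etale covers}\label{sec:etale}

We now turn to the cobar direction. In this section all test rings are $\F_p$-algebras. Let $R_{\mathrm{red}}$ be the quotient of $R$ by its nilradical, which is a nilpotent graded ideal, and define
\[
U_V^{\mathrm{inf}}(R)=U_V(R_{\mathrm{red}}).
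\]
A level structure $\iota$ has a reduction $\bar\iota\in U_V^{\mathrm{inf}}(R)$, and polynomial isomorphisms do not change it.

\begin{prop}\label{prop:etale}
The functor $(F,\iota)\mapsto(F_V,\bar\iota)$ is an equivalence of groupoids
\[
\YY_V(R)\to\XX(R)\times U_V^{\mathrm{inf}}(R).
\]
\end{prop}

\begin{proof}
We use two facts about nilpotent thickenings: finite \'etale covers extend uniquely across them, and so do lifts of a map through an \'etale morphism \cite[Exp.~I]{SGA1}.

Suppose $(F,\iota)$ and $(F',\iota')$ have the same reduction, and let $\bar g\colon F_V\to F'_V$ be a polynomial isomorphism. There is a unique map $g\colon G_F\to G_{F'}$ that reduces to the identity and satisfies $f'_V\circ g=\bar g\circ f_V$. By uniqueness of lifts, $g$ is a homomorphism, carries $\iota$ to $\iota'$, and commutes with the $\mathbb G_m$-action that defines the grading. The displayed relation shows that $g'(0)=1$. Hence the functor is fully faithful.

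Now suppose we are given $F'$ and $\bar\iota$. The finite \'etale cover $f_V\colon\mathbb G_a\to\mathbb G_a$ over $R_{\mathrm{red}}$, determined by $\bar\iota$, extends to a finite \'etale cover $G\to G_{F'}$. The group structure, the $\mathbb G_m$-action, and the homomorphism from $V$ to the kernel all lift uniquely.

The scheme $G$ is affine and smooth over $R$. Any homogeneous lift $z$ of the coordinate on $\mathbb G_a$ therefore identifies $G$ with the affine line. After subtracting a constant and multiplying by a unit, we may assume that $z$ vanishes at the origin and that $G\to G_{F'}$ has derivative $1$ there. This defines a pair $(F,\iota)$ with reduction $\bar\iota$, and the induced map $G_{F_V}\to G_{F'}$ is a polynomial isomorphism.
\end{proof}

For a functor $\mathcal Z$ from test rings to groupoids, let $R\Gamma(\mathcal Z)_t$ be the homotopy limit of $R_t$ over all pairs $(R,y\in\mathcal Z(R))$. Write $H^*(\mathcal Z)$ for the resulting bigraded ring. It is invariant under objectwise equivalences.

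The functor $R\Gamma$ takes homotopy colimits to homotopy limits, and takes a representable functor to its representing ring. Suppose that each term $Z_a$ of the nerve of $\mathcal Z$ is a sequential union of representable functors along surjections of rings. Then there are no $\lim^1$-terms, and $\OO(Z_\bullet)$ computes $R\Gamma(\mathcal Z)$. This applies to all the groupoids we use. In particular,
\[
H^*(\XX)=\Ext^*_{MU_*MU}(MU_*,MU_*/p),\qquad H^*(\YY_V)=H^*(A_V^\bullet/p).
\]

The next calculation is a case of Ogus's description of infinitesimal cohomology in characteristic $p$ \cite{Ogu}.

\begin{lem}\label{lem:inf}
The cohomology of $U_V^{\mathrm{inf}}$ is concentrated in internal degree zero and cohomological degrees $0$ and $1$. As systems,
\[
H^0(U_V^{\mathrm{inf}})=\lim\,(D_V)_0=\F_p,\qquad H^1(U_V^{\mathrm{inf}})={\lim}^1(D_V)_0,
\]
where the transition maps are $p$th powers.
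\end{lem}

\begin{proof}
The map $U_V\to U_V^{\mathrm{inf}}$ is objectwise surjective, so we may use its \v Cech nerve $U_V^{[\bullet]}$. Two maps $D_V\to R$ agree modulo nilpotents exactly when they agree on the subring $D_V^{p^r}$ of $p^r$th powers for some $r$. Thus $U_V^{[\bullet]}$ is the union of the \v Cech nerves of the extensions $D_V^{p^r}\subset D_V$. These extensions are faithfully flat, and so
\[
R\Gamma(U_V^{\mathrm{inf}})\simeq R\lim_rD_V^{p^r}.
\]
In degree $t\neq0$ this tower vanishes once $p^r$ does not divide $t$. In degree zero it is the stated tower. Its limit is $\F_p$ by unique factorization.
\end{proof}

\begin{thm}\label{thm:kun}
Pullback along $(F,\iota)\mapsto F$ and $(F,\iota)\mapsto\bar\iota$ gives an isomorphism of systems
\[
H^*(\XX)\otimes H^*(U_V^{\mathrm{inf}})\to H^*(A_V^\bullet/p),
\]
where $H^*(\XX)$ is a constant system.
\end{thm}

\begin{proof}
For $W\subset V$, let $\tau_W\colon\YY_V\to\XX$ send $(F,\iota)$ to $F_W$. In the groupoid of all formal group laws and strict isomorphisms, $f_W$ is a natural isomorphism from $\tau_0$ to $\tau_W$. The nerve of that groupoid is represented by the same cosimplicial ring $\Gamma^{\otimes\bullet}/p$ that computes $H^*(\XX)$. Hence $\tau_0$ and $\tau_W$ induce homotopic maps $\Gamma^{\otimes\bullet}/p\to A_V^\bullet/p$, and $\tau_W^*=\tau_0^*$ on cohomology. This shows that we have a map of systems. It also lets us replace $\tau_0$ by $\tau_V$ when checking that it is an isomorphism.

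By Proposition~\ref{prop:etale}, we then need only a K\"unneth isomorphism for $\XX\times U_V^{\mathrm{inf}}$. Since $\Gamma^{\otimes a}/p$ is finite-dimensional in each degree,
\[
\OO(X_a\times U_V^{[a]})_t=\prod_{n\geq0}(\Gamma^{\otimes a}/p)_n\otimes\OO(U_V^{[a]})_{t-n}.
\]
By the Eilenberg--Zilber theorem, the cohomology is $\prod_nH^*(\XX)_n\otimes H^*(U_V^{\mathrm{inf}})_{t-n}$. By Lemma~\ref{lem:inf}, only $n=t$ contributes.
\end{proof}

\begin{cor}\label{cor:segal}
For every comodule $M$, the map $C(M)\to M\otimes_{MU_*}A_{\F_p}^\bullet$ is a quasi-isomorphism. The same holds, with tensor products over $L$, for $(L,\Gamma)$-comodules that are finitely generated and free over $L$.
\end{cor}

\begin{proof}
If $V$ is a line then $(D_V)_0=\F_p$, and the $\lim^1$-term vanishes. The first statement follows from Theorem~\ref{thm:kun} and Lemma~\ref{lem:dev}. For the second, generators of lowest degree are primitive, so the comodule is an iterated extension of shifts of $L$.
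\end{proof}

Corollary~\ref{cor:segal} is an Adams--Novikov form of the Segal conjecture for $C_p$. Closely related statements have been proved motivically by Gregersen and Rognes \cite{GR}, and at finite height by Huang \cite{Hua}.

\section{Comodules and Frobenius modules}\label{sec:main}

In higher rank we still have to remove the $\lim^1$-term in Theorem~\ref{thm:kun}.

\begin{lem}\label{lem:limone}
The complex $K(H^0(U^{\mathrm{inf}}))$ has basis $1,\zeta$ and zero differential. The complex $K(H^1(U^{\mathrm{inf}}))$ is acyclic.
\end{lem}

\begin{proof}
The first statement follows from \eqref{eq:st} for the constant system $\F_p$. By Proposition~\ref{prop:add}, the inclusion $K(\F_p)\to K(D_0)$ is a quasi-isomorphism. It commutes with $p$th powers, and so
\[
K(\F_p)\to R\lim K(D_0)
\]
is a quasi-isomorphism. Since $K$ is exact and preserves products, and $\lim D_0=\F_p$, the cofiber of this map is a shift of $K(\lim^1D_0)$.
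\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first construct the map. Let $M\to I^\bullet(M)$ be the cobar resolution. Since $K$ is exact, $K(M)\to\Tot K(I^\bullet(M))$ is a quasi-isomorphism. A primitive element of a comodule is fixed by $\varphi$, and so is a cycle in $K^0$. Including the primitives of $I^\bullet(M)$ gives a natural chain map
\[
y\colon C(M)\to\Tot K(I^\bullet(M))\simeq K(M).
\]
We claim that
\begin{equation}\label{eq:comparison}
(y,\partial''y)\colon C(M)\oplus C(M)[-1]\to\Tot K(I^\bullet(M))
\end{equation}
is a quasi-isomorphism.

By Corollary~\ref{cor:tot}, projection of the double complex onto $k=0$ gives a map
\[
\pi\colon H^*(K(M))\cong H^*(\Tot K^{\bullet,\bullet}(M))\to H^*(C(M)).
\]
Both $y$ and $\pi$ are $\Z_p$-linear maps of $\delta$-functors, and $\pi y$ is the identity in degree zero. Since $\Ext$ is a universal $\delta$-functor, $\pi y$ is the identity in all degrees.

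Now take $M=MU_*/p$ and filter the double complex by $k$. By Theorem~\ref{thm:kun}, the resulting first-quadrant spectral sequence has
\[
E_1=H^*(\XX)\otimes K(H^*(U^{\mathrm{inf}})),
\]
and $d_1$ is the Koszul differential. By Lemma~\ref{lem:limone}, the $E_2$-term consists of one copy of $H^*(\XX)$ with $k=0$ and one with $k=1$, so the spectral sequence degenerates. The edge map to the first copy is $\pi$, and $\partial''$ carries the first copy isomorphically to the second. As $y$ is a section of $\pi$, the map \eqref{eq:comparison} is a quasi-isomorphism for $MU_*/p$. Lemma~\ref{lem:dev} proves the claim for all $M$.

Finally, $K(-)$ is an exact functor to differential graded right $K$-modules that takes $MU_*$ to $K$. It induces a ring map from the Yoneda algebra $\Ext^*(MU_*,MU_*)$ to $H^*(K)$, and this agrees with $y$ by universality. The class $\zeta$ squares to zero. It is graded-central in $H^*(K)$ because $dc=\zeta c-(-1)^kc\zeta$.
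\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A pair $(M,u)$ gives the Frobenius module with $P_V=u^{\dim V}T_V$. We will construct an inverse.

Let $M$ and $N$ be Frobenius modules, and write $M_i$ and $N_j$ for their pullbacks to $X_a$ along the $i$th and $j$th vertices. Then $\Hom(M_i,N_j)$ is a Frobenius module on $X_a$. The zeroth cohomology of its Koszul complex consists of the maps that commute with $P$. Proposition~\ref{prop:coord} therefore has the following consequence:
\begin{quote}
Every map $M\to N$ of Frobenius modules is the restriction to $X_0$ of a unique map $M_i\to N_j$ of Frobenius modules on $X_a$.
\end{quote}
Applying this to the identity of $M$, with $a=1$, gives a map $\psi\colon M_0\to M_1$ over $\Gamma$. Uniqueness on $X_1$ shows that $\psi$ is invertible, and uniqueness on $X_2$ shows that it satisfies the cocycle condition. Thus $\psi$ makes $M$ an $(L,\Gamma)$-comodule. Uniqueness also shows that every map of Frobenius modules is a map of comodules.

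Let $T$ be the transport for this comodule structure. For a line $V$, consider
\[
u=P_VT_V^{-1}\in\End_L(M)\otimes_LA_V.
\]
For a morphism $g$ of $\YY_V$ we have $M(g)P_V=P_VM(g_V)$, by the construction of $\psi$. We also have $M(g)T_V=T_VM(g_V)$, by \eqref{eq:square}. Hence $u$ and $u^{-1}$ are $0$-cocycles in $\End_L(M)\otimes_LA_V^\bullet$. By Corollary~\ref{cor:segal}, they come from unique primitive elements of $\End_L(M)$. In other words, $u$ is a comodule automorphism of $M$, and $P_V=uT_V$. A map of Frobenius modules commutes with both $P$ and $T$, and hence with $u$.

This defines a functor in the reverse direction, from which we recover $(M,P)$. If we start with a pair $(M,u)$, then its comodule structure commutes with $P=uT$ and so equals $\psi$ by uniqueness. The construction therefore recovers $(M,u)$ as well.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exam}
In degree zero, Theorem~\ref{thm:A} says that an element of $MU_*(Y)\otimes\Z_p$ is primitive if and only if it is fixed by $\varphi$. If $MU_*(Y)$ is finitely generated and free, we can apply this to the comodule of linear maps out of it. An $L$-linear map $MU_*(Y)\otimes\Z_p\to MU_*(Y')\otimes\Z_p$ thus commutes with every Landweber--Novikov operation as soon as it commutes with $\varphi$.
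\end{exam}

\begin{exam}
Let $\gamma\in MU_*MU$ be a $1$-cocycle, viewed as a function on strict isomorphisms that is additive under composition. Its class corresponds, up to sign, to the element $\gamma(f_{V_1})\in K^1$. The differential of this element is
\[
\gamma(f_{V_2/V_1})+\gamma(f_{V_1})=\gamma(f_{V_2}),
\]
which vanishes in $K^2$ because it is independent of $V_1$. At $p=2$, take $\gamma$ to be the coefficient of $z^2$. The class $\alpha_1$, which detects $\eta$, is then represented by
\[
x^{-1}\,\frac{\partial F}{\partial z}(0,x)\in MU_*((x))/[2](x).
\]
\end{exam}

\begin{exam}
By Theorem~\ref{thm:B}, the Frobenius module structures on $L$ are the operations $u\varphi$ for $u\in\Z_p^\times$. The class $\zeta$ corresponds to the self-extension of $(L,\varphi)$ given by the split comodule $L\oplus L$ with automorphism $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{exam}

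\appendix
\section{The additive group}\label{sec:add}

In this appendix we prove the result used in Lemma~\ref{lem:limone}.

\begin{prop}\label{prop:add}
In internal degree zero, the cohomology of $K(D)$ has basis $1,\zeta$.
\end{prop}

The algebra $K(D)$ is a form of the lambda algebra with no Bocksteins and with negative indices allowed. The methods below are classical \cite{Pri,Sin}.

\subsection{Admissible words}

An \'etale subgroup of $\mathbb G_a$ of order $p^m$ is equivalent to a polynomial
\[
z-\xi_1z^p+\dots+(-1)^m\xi_mz^{p^m}
\]
with $\xi_m$ a unit. A complete flag is equivalent to a factorization
\[
f_V=(z-s_kz^p)\circ\dots\circ(z-s_1z^p)
\]
with each $s_i$ a unit. Therefore $D_V^B=\F_p[s_1^{\pm1},\dots,s_k^{\pm1}]$, with $|s_i|=p-1$. To get the invariants of a parabolic subgroup, we replace each block of $m$ consecutive variables by the coefficients $\xi_1,\dots,\xi_{m-1},\xi_m^{\pm1}$ of their composite. For $m=2$ and $m=3$, these coefficients are
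\begin{gather*}
s_1+s_2,\qquad s_1^ps_2;\\
s_1+s_2+s_3,\qquad s_1^ps_2+s_1^ps_3+s_2^ps_3,\qquad s_1^{p^2}s_2^ps_3.
\end{gather*}

Write $s_1^{\alpha_1}\cdots s_k^{\alpha_k}$ as the word $\lambda_{\alpha_1}\cdots\lambda_{\alpha_k}$. Then $K(D)$ is the associative algebra on generators $\lambda_\alpha$, for $\alpha\in\Z$, with the quadratic relations
\begin{equation}\label{eq:rel}
(s_1+s_2)^i(s_1^ps_2)^j=0\qquad(i\geq0,\ j\in\Z).
\end{equation}
The differential is the graded commutator with $\zeta=\lambda_0$. Call a word \emph{admissible} if $\alpha_i<p\alpha_{i+1}$ for all $i$.

\begin{lem}\label{lem:basis}
The admissible words form a basis of $K(D)$.
\end{lem}

\begin{proof}
For a word, set $h_j=\alpha_j-(p-1)\sum_{i>j}\alpha_i$ and $h=\max_jh_j$. For words of the same length and degree, write $w'<w$ if $w'$ is lexicographically smaller and $h(w')\leq h(w)$. This partial order is compatible with concatenation. Since $\sum p^{j-1}h_j=\sum\alpha_j$, only finitely many words lie below a given one.

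For $m=2,3$, inspection shows that every term of each $\xi_i$ has all $h_j\leq1$, that the leading term has $h_1=1$, and that $\xi_m$ has all $h_j=1$. The $h_j$ are additive under multiplication of monomials in the $s_i$. Hence any monomial in $\xi_1,\dots,\xi_{m-1},\xi_m^{\pm1}$ is its leading word plus smaller words. The leading words that occur are those with $\alpha_i\geq p\alpha_{i+1}$ for all $i$, and each occurs once.

The case $m=2$ shows that \eqref{eq:rel} rewrites each inadmissible pair in terms of smaller words. The only ambiguities are the words $w=\lambda_\alpha\lambda_\beta\lambda_\gamma$ in which both pairs are inadmissible. The case $m=3$ gives a $GL_3$-invariant element with leading word $w$. For $i=1,2$ this element is $P_i$-invariant. Subtracting leading terms repeatedly, we can write it as the relation that rewrites $w$ in position $i$, plus relations whose leading words are smaller than $w$. The two rewritings of $w$ thus differ by relations below $w$, and the diamond lemma \cite[Theorem 1.2]{Ber} applies.
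\end{proof}

\begin{lem}\label{lem:pos}
If $\alpha\geq0>\beta$, then $\lambda_\alpha\lambda_\beta$ is a linear combination of words whose second index is positive.
\end{lem}

\begin{proof}
Let $n=\alpha+\beta$, and dehomogenize by setting $s_1=1$ and $s_2=s$. The word becomes $s^\beta$. The relations \eqref{eq:rel} of the same degree become those elements
\[
r_j=s^j(1+s)^{n-(p+1)j}
\]
for which $n-(p+1)j\geq0$. In $\F_p((s))$ there is a unique expansion $s^\beta=\sum_{j\geq\beta}c_jr_j$. The local parameter $s/(1+s)^{p+1}$ has logarithmic differential $ds/(s(1+s))$, so
\[
c_j=\operatorname{Res}_{s=0}\frac{s^\beta}{r_j}\,\frac{ds}{s(1+s)}=\binom{(p+1)j-n-1}{j-\beta}.
\]
If $j\leq0$ and $n-(p+1)j<0$, then $0\leq(p+1)j-n-1<j-\beta$, and so $c_j=0$. The finite sum $\sum_{j\leq0}c_jr_j$ is therefore a sum of relations. Subtracting it from $s^\beta$ leaves a polynomial involving only positive powers of $s$.
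\end{proof}

\subsection{Cohomology}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
The admissible words are exactly the words $\nu\omega$ and $\nu\lambda_0\omega$, where $\nu$ is an admissible word with negative indices and $\omega$ is an admissible word with positive indices. Either may be empty.

Let $J^r$ be the span of the admissible words in which $\omega$ has length at least $r$. Rewriting a word with positive indices produces only words with positive indices. It follows that $J^r$ is the left ideal generated by the positive words of length $r$. This filtration is finite in each cohomological degree.

For $\alpha>0$, the relation $(s_1+s_2)^\alpha=0$ gives
\[
d\lambda_\alpha=\lambda_0\lambda_\alpha+\lambda_\alpha\lambda_0=-\sum_{0<j<\alpha}\binom\alpha j\lambda_j\lambda_{\alpha-j}.
\]
Hence $d\omega\in J^{r+1}$ if $\omega$ is positive of length $r$, and $J^1\lambda_0\subset J^1$. If $\nu$ is nonempty, repeated use of Lemma~\ref{lem:pos} shows that $\lambda_0\nu\in J^1$. On $J^r/J^{r+1}$ we therefore have
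\[
d(\nu\omega)=\pm\nu\lambda_0\omega,\qquad d(\nu\lambda_0\omega)=0
\]
when $\nu$ is nonempty, while $\omega$ and $\lambda_0\omega$ are cycles.

By Lemma~\ref{lem:basis}, the cohomology of the associated graded has a basis consisting of the words $\omega$ and $\lambda_0\omega$. These have positive internal degree unless $\omega$ is empty. In internal degree zero only the cycles $1$ and $\lambda_0$ remain.
\end{proof}

\end{document}
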